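\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The Rotor-Router Shape Theorem \\ via the Poisson Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In rotor-router aggregation, particles released from the origin of $\Z^d$ follow deterministic walks until they find vacant sites. Levine and Peres proved that the rescaled cluster converges in volume to a Euclidean ball. We give a short proof by summing one explicit function, a perturbed Poisson kernel, over the particles. The argument uses Taylor's theorem and the mean value property, and needs no estimates for random walk or for the lattice Green's function.
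\end{abstract}

\section{Introduction}

Release particles one at a time from the origin $o$ of $\Z^d$, and let each walk until it finds a vacant site, which it then occupies. Let $A_n$ be the set occupied by the first $n$ particles, so that $A_1=\{o\}$. If the walks are simple random walks, this is internal DLA, whose limit shape is a ball by a theorem of Lawler, Bramson and Griffeath \cite{LBG}. In Propp's {\it rotor-router aggregation} the walks are deterministic: each site sends its departing particles to its $2d$ neighbors in a fixed cyclic order.

The shape theorem for this model is due to Levine and Peres \cite{LP05}. They derived it from an isoperimetric inequality for exit times, whose proof combines rearrangement inequalities with a strong coupling of random walk and Brownian motion. The simplest earlier proof we know of is their later one \cite{LP09}, which shows that $A_n$ contains a lattice ball of radius $r-O(\log r)$, where $r$ is the radius of a ball of volume $n$. That proof starts from the asymptotic expansion of the lattice Green's function. It then bounds the gradient of the Green's function of a ball, using hitting estimates for half-spaces and shells. A matching outer bound appears in \cite{LP17}.

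Let $A^\Box=A+[-\frac12,\frac12]^d$, let $\mathcal{L}$ be Lebesgue measure, and let $\triangle$ denote symmetric difference. We give an elementary proof of the following.

\begin{theorem}
\label{intro}
For every initial setting of the rotors, rotor-router aggregation in $\Z^d$ satisfies
\[ \mathcal{L}(n^{-1/d}A_n^\Box \,\triangle\, B)=O(n^{-1/d}\log n), \]
where $B$ is the origin-centered ball of volume one.
\end{theorem}

Theorem~\ref{main} extends this to rotor stacks of bounded discrepancy, and contains the main theorem of \cite{LP05} with an improved error term. It also recovers the inner bound of \cite{LP09}, which is noted there to extend to such stacks. Apart from the explicit dependence on the discrepancy, our contribution is therefore the proof. We do not reprove the exit time inequality of \cite{LP05} or the outer bound of \cite{LP17}; neither is needed.

The model for our argument is Kuran's proof \cite{Kuran} that the mean value property characterizes balls (see \cite{CFLZ} for a quantitative version). Write $\|\cdot\|$ for the Euclidean norm, $B(s)$ for the open ball of radius $s$ about $o$, and $\omega_d$ for the volume of $B(1)$. Suppose that $\int_A h=nh(o)$ for all integrable harmonic functions $h$ on a bounded domain $A\subset\R^d$ containing $o$. If $z\notin A$ and $\rho=\|z\|$, then the Poisson kernel
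\begin{equation} \label{poisson} P(x)=\frac{\rho^2-\|x\|^2}{\|x-z\|^d} \end{equation}
is harmonic on $A$ and positive exactly on $B(\rho)$. Hence
\[ nP(o)=\int_A P\leq\int_{B(\rho)}P=\omega_d\rho^dP(o), \]
so $z$ lies outside the ball of volume $n$.

On the lattice, $P$ is no longer harmonic. Jerison, Levine and Sheffield \cite{JLS} detect vacant sites in planar internal DLA with a discrete harmonic substitute, built from the potential kernel and estimated through its asymptotics. A related argument for excited walks, also based on Green's function asymptotics, is given in \cite{BNPS}. Our observation is that for the inner bound a {\it subharmonic} function is enough, and that one can be written down by adding $\rho$ to the numerator of (\ref{poisson}). As with the barriers used for finite difference schemes, the added term absorbs the discretization error.

Write $x\sim y$ for neighbors in $\Z^d$, put $a^+=\max(a,0)$, and let
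\[ \Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x)), \qquad V(f)=\sum_{x\in\Z^d}\sum_{y\sim x}|f(y)-f(x)|. \]
Throughout, $d\geq1$, and the constants $C$, $K$ and those implied by $O(\cdot)$ depend only on $d$.

\begin{theorem}
\label{kernel}
There is a constant $K$ with the following property. Let $z\in\Z^d\setminus\{o\}$ and $\rho=\|z\|$, and define $f:\Z^d\to[0,\infty)$ by $f(z)=0$ and
\[ f(x)=\frac{(\rho^2+\rho-\|x\|^2)^+}{\|x-z\|^d}, \qquad x\neq z. \]
Then
\begin{enumerate}
\item[\rm(i)] $\Delta f(x)\geq0$ whenever $\|x-z\|\geq K$;
\item[\rm(ii)] $V(f)=O(\rho\log 2\rho)$;
\item[\rm(iii)] $\sum_{x\in\Z^d}f(x)\leq\omega_d\rho^2+O(\rho\log 2\rho)$.
\end{enumerate}
\end{theorem}

This is a calculus exercise, carried out in section~3. The other ingredient is the standard device of assigning weights to the particles and following the total weight as they move. It is used in \cite{LP05} with the weights $\|x\|^2$ and the expected exit time, and by Holroyd and Propp \cite{HP} with general weights.

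\section{Filling a Ball}

We work in the general setting of \cite{LP05}. Each site carries a sequence $r_1,r_2,\ldots$ of coordinate directions, its {\it stack}, and the $i$-th departure from the site is in direction $r_i$. The stacks have {\it discrepancy} at most $D$ if
\begin{equation} \label{discrepancy} \left|\#\{i\leq m : r_i=\varepsilon\}-\frac m{2d}\right|\leq D \end{equation}
for every site, each of the $2d$ directions $\varepsilon$, and every $m\geq1$. Cyclic rotors satisfy this with $D=1$. The case $m=1$ shows that always $D\geq\frac12$. Every walk ends: a particle that stayed forever in a finite set would visit some site infinitely often, hence by (\ref{discrepancy}) each of its neighbors, and hence every site of $\Z^d$.

\begin{theorem}
\label{main}
Suppose the stacks have discrepancy at most $D$. Let $n\geq2$ and $r=(n/\omega_d)^{1/d}$. Then
\begin{equation} \label{inner} \Z^d\cap B(r-CD\log n)\subset A_n \end{equation}
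and
\begin{equation} \label{volume} \mathcal{L}(n^{-1/d}A_n^\Box\,\triangle\,B)=O(Dn^{-1/d}\log n). \end{equation}
\end{theorem}

\begin{remark}
Theorem~2.1 of \cite{LP05} bounds the left side of (\ref{volume}) by
\[ Cn^{-1/2-1/d}\Phi(n)^{1/2}+O(D^{1-1/(8d)}n^{-1/(2d)}), \]
where $\Phi(n)$ is the accumulated error in the exit time inequality. Our estimate gives this without the first term, uniformly in $D$ and $n$. Indeed, let $\theta=1-\frac1{8d}$, so that $\frac12<\theta<1$. The left side of (\ref{volume}) is at most $2$, and $\min(1,a)\leq a^\theta$ for $a\geq0$. So it is
\[ O\big(D^\theta(n^{-1/d}\log n)^\theta\big)=O(D^\theta n^{-1/(2d)}). \]
\end{remark}

The theorem follows from a bound on how long a site can remain vacant.

\begin{prop}
\label{vacant}
If $z\in\Z^d\setminus A_n$ and $\rho=\|z\|$, then
\[ n\leq\omega_d\rho^d+O(D\rho^{d-1}\log 2\rho). \]
\end{prop}

Let $u(x)$ be the number of departures from $x$ made by the first $n$ particles, and let $N(x,y)$ be the number of these that go to the neighbor $y$. By (\ref{discrepancy}),
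\begin{equation} \label{flow} \left|N(x,y)-\frac{u(x)}{2d}\right|\leq D. \end{equation}

\begin{lemma}
\label{weight}
For every finitely supported $f:\Z^d\to\R$,
\[ nf(o)+\sum_x u(x)\Delta f(x)\leq\sum_{x\in A_n}f(x)+DV(f). \]
\end{lemma}

\begin{proof}
All $n$ particles start at $o$, and one ends at each site of $A_n$. Adding the increments of $f$ along their paths gives
\[ \sum_{x\in A_n}f(x)-nf(o)=\sum_x\sum_{y\sim x}N(x,y)(f(y)-f(x)). \]
By (\ref{flow}), the right side is within $DV(f)$ of $\sum_x u(x)\Delta f(x)$.
\end{proof}

The function in Theorem~\ref{kernel} may fail to be subharmonic near its pole. This does no harm if the pole is vacant, because few particles pass near a vacant site. (A sharper statement of this kind is in \cite{LP17}.)

\begin{lemma}
\label{near}
If $z\notin A_n$ and $\|x-z\|<K$, then $u(x)=O(D)$.
\end{lemma}

\begin{proof}
At any site, every arrival but at most one is followed by a departure. So for any neighbors $v\sim w$, (\ref{flow}) gives
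\[ \frac{u(v)}{2d}-D\leq N(v,w)\leq u(w)+1, \]
whence $u(v)\leq2d(u(w)+3D)$. Start from $u(z)=0$ and apply this along a lattice path of length at most $dK$ from $z$ to $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vacant}]
Since $o\in A_n$ we have $z\neq o$. Let $f$ be the function of Theorem~\ref{kernel}. By part (i) of that theorem and Lemma~\ref{near},
\[ -\sum_x u(x)\Delta f(x)\leq\sum_{\|x-z\|<K}u(x)|\Delta f(x)|=O(DV(f)). \]
Now $f\geq0$ and $f(o)\geq\rho^{2-d}$, so Lemma~\ref{weight} and parts (ii) and (iii) give
\[ n\rho^{2-d}\leq\sum_{x\in\Z^d}f(x)+O(DV(f))\leq\omega_d\rho^2+O(D\rho\log 2\rho). \]
Multiply by $\rho^{d-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $z\in\Z^d\setminus A_n$ have norm $\rho<r$. By Proposition~\ref{vacant},
\[ d\omega_d\rho^{d-1}(r-\rho)\leq\omega_d(r^d-\rho^d)=O(D\rho^{d-1}\log 2\rho). \]
Thus $r-\rho=O(D\log n)$, which is (\ref{inner}). It follows that $A_n^\Box$ contains $B(r-h)$, where $h=CD\log n+\sqrt d$. Since $A_n^\Box$ and $B(r)$ both have volume $n$,
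\[ \mathcal{L}(A_n^\Box\,\triangle\,B(r))=2\mathcal{L}(B(r)\setminus A_n^\Box)\leq2d\omega_dr^{d-1}h=2dn\,\frac hr. \]
Rescaling by $n^{-1/d}$ yields (\ref{volume}).
\end{proof}

\section{Estimates for the Perturbed Poisson Kernel}

It remains to prove Theorem~\ref{kernel}. For $x\in\R^d\setminus\{z\}$ write $t=\|x-z\|$. Expanding the numerator of (\ref{poisson}) about $z$, we have
\begin{equation} \label{expand} P(x)=-2z\cdot(x-z)\,t^{-d}-t^{2-d}. \end{equation}
Let
\[ F(x)=P(x)+\rho\,t^{-d}, \]
so that $f=F^+$ on $\Z^d\setminus\{z\}$. The Euclidean Laplacian $\nabla^2$ satisfies
\[ \nabla^2t^a=a(a+d-2)t^{a-2}, \qquad \nabla^2\big((x_i-z_i)t^a\big)=a(a+d)(x_i-z_i)t^{a-2}. \]
Hence $P$ is harmonic away from $z$, and
\begin{equation} \label{strict} \nabla^2F=2d\rho\,t^{-d-2}. \end{equation}

If $f(x)>0$ then $\|x\|<\rho+1$. As $\rho\geq1$, the support of $f$ lies in
\[ S=\{x\in\Z^d : 1\leq t\leq3\rho\}. \]
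There are $O(2^{jd})$ lattice points with $2^j\leq t<2^{j+1}$, so
\begin{equation} \label{log} \sum_{x\in S}t^{-d}=O(\log 2\rho). \end{equation}

\begin{lemma}
\label{derivatives}
We have $f=O(\rho)$ on $\Z^d$. Moreover, if $x\in S$ and $t=\|x-z\|\geq2\sqrt d$, then for $k\leq4$ the $k$-th order partial derivatives of $P$ and $F$ are $O(\rho\,t^{1-d-k})$ throughout the closed ball of radius $\sqrt d$ about $x$.
\end{lemma}

\begin{proof}
By (\ref{expand}), $P$ and $F$ are sums of terms homogeneous in $x-z$. At distance $s$ from $z$, their $k$-th order partial derivatives are therefore
\[ O(\rho s^{1-d-k}+s^{2-d-k}+\rho s^{-d-k}), \]
which is $O(\rho s^{1-d-k})$ when $1\leq s\leq5\rho$. The case $k=0$ gives the first claim. For the second, note that $1\leq t/2\leq s\leq3t/2\leq5\rho$ on the ball in question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
(i) Let $x\in\Z^d$ with $t\geq2\sqrt d$. If $f(x)=0$, then $\Delta f(x)\geq0$ because $f\geq0$. Otherwise $x\in S$ and $f(x)=F(x)$, while $f\geq F$ at the neighbors of $x$. Expand $F$ about $x$ to third order along each axis. The odd terms cancel, and Lemma~\ref{derivatives} with $k=4$ bounds the remainder. By (\ref{strict}),
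\[ \Delta f(x)\geq\Delta F(x)=\frac1{2d}\nabla^2F(x)+O(\rho\,t^{-d-3})=\rho\,t^{-d-2}\big(1+O(1/t)\big). \]
Fix $K\geq2\sqrt d$ so large that the last factor is positive for $t\geq K$.

(ii) For $x\in S$ and $y\sim x$ we have
\[ |f(y)-f(x)|=O(\rho\,t^{-d}). \]
If $t<K$ this holds because $f=O(\rho)$. If $t\geq K$ it follows from $|f(y)-f(x)|\leq|F(y)-F(x)|$ and Lemma~\ref{derivatives} with $k=1$. Every edge that contributes to $V(f)$ has an endpoint in $S$, so (\ref{log}) gives (ii).

(iii) For $x\in S$ we have
\[ f(x)\leq\int_{\{x\}^\Box}P^++O(\rho\,t^{-d}). \]
If $t<K$ this again holds because $f=O(\rho)$. If $t\geq K$, then $f(x)\leq P^+(x)+\rho\,t^{-d}$, and $P^+$ varies by $O(\rho\,t^{-d})$ on the cube $\{x\}^\Box$, by Lemma~\ref{derivatives} with $k=1$. Summing over $S$ and using (\ref{log}),
\[ \sum_{x\in\Z^d}f(x)\leq\int_{\R^d}P^++O(\rho\log 2\rho). \]
Finally, $P$ is positive and harmonic in $B(\rho)$ and nonpositive outside it. By monotone convergence and the mean value property,
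\[ \int_{\R^d}P^+=\lim_{s\uparrow\rho}\int_{B(s)}P=\omega_d\rho^dP(o)=\omega_d\rho^2. \qedhere \]
\end{proof}

\end{document}
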